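\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{APN permutations in even dimension do not lie\\ on irreducible curves of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=2^n$ with $n$ even. We prove that an irreducible plane curve of degree $d\le(q/400)^{1/18}$ misses more than $q/(10d^4)$ points of the graph of any APN permutation of $\gf_q$. This answers the big APN problem negatively for all polynomials, rational functions and algebraic functions of small degree, even after they are changed arbitrarily at that many points.
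\end{abstract}

\section{Introduction}

The nonlinear layer of a block cipher is usually made of permutations of $\gf_{2^n}$, called S-boxes. Their resistance to the differential attack \cite{BS} is optimal when they are almost perfect nonlinear (APN) \cite{Nyberg}. Designers prefer even $n$. However, while APN permutations exist for every odd $n$, the only even dimension in which one is known is $n=6$. It was found by Browning, Dillon, McQuistan and Wolfe \cite{BDMW} in the CCZ-equivalence class \cite{CCZ} of the Kim function $x^3+x^{10}+ux^{24}$. The following question is known as the big APN problem.

\begin{Prob}\label{Prob1}\cite{BDMW}
Is there an APN permutation of $\gf_{2^n}$ for some even $n\ge8$?
\end{Prob}

Much of the work on this problem tries to generalize the Kim function. Li, Li, Helleseth and Qu \cite{LLHQ} used the Hasse-Weil bound to determine the APN quadrinomials of its shape, and found no permutation among them. Chase and Lison\v{e}k \cite{CL} then showed that for $n\ge8$ these quadrinomials are equivalent to Gold functions, and G\"olo\u{g}lu \cite{Gol} treated all Frobenius exponents. Generalized butterflies fail as well \cite{CPT}.

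Some larger classes have also been excluded. An APN permutation in even dimension is neither a power function nor plateaued (see \cite{BCCL}), its coefficients do not all lie in $\gf_{2^{n/2}}$ \cite{Hou}, and it is not CCZ-equivalent to a Gold function \cite{GL}. Large computer searches for $n=8$ and $n=10$ have produced no example \cite{BLLPR,Bel}.

Point counting has been applied to APN functions of small degree since the work on monomials completed in \cite{HM}. Polynomials are studied in \cite{Rod,AMR,Cau,AJD}, and families of rational functions in \cite{LR,BFG}. These papers look for an absolutely irreducible component of an associated surface. They need assumptions on the degree or on the shape of the function, because the surface is not reduced at infinity when the degree is even.

In this paper we settle Problem \ref{Prob1} for every function that satisfies an irreducible algebraic equation of small degree, with no assumption on its shape. Our main theorem reads as follows.

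\begin{Th}\label{theorem}
Let $q=2^n$ with $n$ even, and let $F$ be an APN permutation of $\gf_q$. Let $G\in\gf_q[X,Y]$ be irreducible of degree $d$, where $400\,d^{18}\le q$. Then
$$\#\{a\in\gf_q ~|~ G(a,F(a))\ne0\}>\frac{q}{10\,d^4}.$$
\end{Th}

\begin{Rem}
The theorem applies to polynomials and rational functions of small degree. It also applies to $g\circ f^{-1}$ for such functions $f$ and $g$, since the curve parametrized by $(f,g)$ has degree at most $\deg f+\deg g$. In particular, it covers everything obtained from a polynomial of small degree by a CCZ-equivalence whose linearized polynomials have small degree. Curves of positive genus are allowed too.

For odd $n$ the statement is false, as $x^3$ and $x^{q-2}$ show. For even $n$, the permutation $x^{q-2}$ fails to be APN only because of the one point $(0,0)$ of its graph that is not on $XY=1$. A proof must therefore take account of points outside the curve.

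We do not solve Problem \ref{Prob1} in full. The theorem says nothing about small $n$, or about functions that satisfy no irreducible equation of small degree.
\end{Rem}

Section \ref{Preliminaries} collects the tools and sketches the proof in five steps. Section \ref{proof} carries out these steps, with one longer argument deferred to the appendix. Section \ref{conclusion} lists the remaining questions.

\section{Preliminaries}\label{Preliminaries}

Throughout, $q=2^n$ with $n$ even, and $\zeta\in\gf_q$ satisfies $\zeta^2+\zeta+1=0$. \emph{Rational} points are $\gf_q$-rational. An \emph{additive} polynomial has the form $\sum_i c_iX^{2^i}$. The \emph{odd part} of a positive integer is its largest odd divisor.

\subsection{Some results on algebraic varieties and their covers}

\begin{Lemma}\label{LW}\cite{CM}
Let $V$ be an absolutely irreducible affine variety over $\gf_q$ of dimension $r>0$ and degree $\delta$, with $q>2(r+1)\delta^2$. Then
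$$|\#V(\gf_q)-q^r|\le(\delta-1)(\delta-2)q^{r-1/2}+5\delta^{13/3}q^{r-1}.$$
A hyperplane that does not contain $V$ contains at most $\delta q^{r-1}$ rational points of $V$.
\end{Lemma}

Let $L/K$ be a finite extension of finitely generated fields over $\gf_q$, with $\gf_q$ algebraically closed in $L$. Let $N$ be its normal closure, and let $\Omega$ be the set of $K$-embeddings $L\to N$. We call $\gamma\in\Aut(N/K)$ a \emph{Frobenius element} if it acts as the $q$-th power map on the algebraic closure of $\gf_q$ in $N$. We call $L/K$ \emph{$k$-exceptional} if no Frobenius element fixes more than $k$ elements of $\Omega$. Two facts follow directly.

\begin{enumerate}[(E1)]
\item If a Frobenius element fixes $\iota,\iota'\in\Omega$, then $\gf_q$ is algebraically closed in $\iota(L)\iota'(L)$. So this is the function field of an absolutely irreducible variety.
\item The extension stays $k$-exceptional if we adjoin a variable $t$ to both fields, or replace $K$ by a subfield over which it is finite and purely inseparable. It also stays $k$-exceptional over $\gf_{q^r}$ for every prime $r>\#\Aut(N/K)$. Indeed, the new Frobenius elements are the $r$-th powers of the old ones, and they have the same fixed points.
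\end{enumerate}

A \emph{point of $K$} is an integrally closed local ring $R\supset\gf_q$ with fraction field $K$ and residue field $\gf_q$. Let $\nu(R)$ be the number of maximal ideals with residue field $\gf_q$ in the integral closure of $R$ in $L$. The next two lemmas use the counting argument from the theory of exceptional covers \cite{Cohen,GTZ}, which is the case $k=1$. They allow arbitrary ramification.

\begin{Lemma}\label{count}
Let $L/K$ be $k$-exceptional and let $R$ be a point of $K$. Then $\nu(R)\le k$. If $\nu(R)=k$, then $\nu(R')=k$ for every point $R'$ of $K$ that dominates $R$.
\end{Lemma}

\begin{proof}
We use the decomposition theory in \cite[Ch.~V, \S2]{Bou}. Fix a maximal ideal $\mathfrak M$ of the integral closure of $R$ in $N$, with decomposition group $D$ and inertia group $I$. The elements of $D$ that act as the $q$-th power map modulo $\mathfrak M$ form a coset $\gamma I$. This coset generates $D/I$ and consists of Frobenius elements.

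The maximal ideals above $R$ in $L$ correspond to the $D$-orbits on $\Omega$, and the residue degree is the number of $I$-orbits in the $D$-orbit. Thus $\nu(R)$ is the number of $I$-orbits preserved by $\gamma$. If $\iota$ lies in such an orbit $O$, then exactly $\#I/\#O$ elements of $\gamma I$ fix $\iota$. Otherwise none does. Hence
\begin{equation}\label{average}
\nu(R)=\frac1{\#I}\sum_{\sigma\in\gamma I}\#\{\iota\in\Omega ~|~ \sigma\iota=\iota\}\le k.
\end{equation}
If equality holds, every element of $\gamma I$ has exactly $k$ fixed points. For $R'$, choose the maximal ideal in $N$ first, and take $\mathfrak M$ to be the one below it. The coset attached to $R'$ is then contained in $\gamma I$, so $\nu(R')=k$.
\end{proof}

Let $C$ be a nonsingular, projective, absolutely irreducible curve over $\gf_q$. A nonconstant $\varphi\in\gf_q(C)$ is \emph{exceptional} if $\gf_q(C)/\gf_q(\varphi)$ is $1$-exceptional.

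\begin{Lemma}\label{Cohen}
\begin{enumerate}[(1)]
\item An exceptional function is a bijection $C(\gf_q)\to\PP^1(\gf_q)$.
\item Suppose that, for infinitely many $r$, the function $\varphi$ is injective on $C(\gf_{q^r})$ outside a set of bounded size. Then $\varphi$ is exceptional.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The Frobenius elements form a coset of a transitive group, so they have one fixed point on average. Hence each has exactly one, and \eqref{average} gives $\nu(R)=1$ for all $R$.

(2) Otherwise (E1) gives an absolutely irreducible curve in $\{\varphi(P_1)=\varphi(P_2)\}\subset C\times C$ other than the diagonal. Its two projections are nonconstant, and its number of points over $\gf_{q^r}$ tends to infinity. This contradicts the assumption.
\end{proof}

We bound $\nu(R)$ from below in two standard ways.
\begin{enumerate}[(N1)]
\item If $R$ is a valuation ring, then $\nu(R)$ is the number of its extensions to $L$ with residue field $\gf_q$ \cite[Ch.~VI, \S8]{Bou}.
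\item Let $R$ be the local ring of a nonsingular rational point on a model of $K$. Let $\tau$ be a nonsingular rational point on a model of $L$ that maps to it and is isolated in its fibre. By Zariski's Main Theorem, the local ring of $\tau$ is the localization of the integral closure of $R$ at a maximal ideal. So each such local ring contributes one to $\nu(R)$.
\end{enumerate}

We often apply (N2) after adjoining a variable $t$. Let $z$ be a uniformizer at $P\in C(\gf_q)$, let $j\in\{1,2\}$, and let $z_i$ be the copy of $z$ on the $i$-th factor of $C^j$. A \emph{chart} is a substitution
$$z_i=t^m\theta_i(t,T),\qquad T=(T_1,\dots,T_j),\qquad 1\le i\le j,$$
where $m\ge1$, the $\theta_i$ are polynomials over $\gf_q$, and $\gf_q(t,T)=\gf_q(t,z_1,\dots,z_j)$. Since $z$ is \'etale at $P$, each $\tau\in\gf_q^j$ with all $\theta_i(0,\tau)\ne0$ defines a nonsingular rational point on a model of $\gf_q(C^j)(t)$. It lies above $(P,\dots,P)$ and has local coordinates $t$ and $T-\tau$.

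Let $h_1,\dots,h_j\in\gf_q(C^j)$ be algebraically independent, with poles near $(P,\dots,P)$ only along $z_1\cdots z_j=0$. Suppose that
$$h_i=b_i(t)+t^{e_i}\bigl(\Phi_i(T)+O(t)\bigr)$$
with Laurent polynomials $b_i$. We call $\Phi=(\Phi_1,\dots,\Phi_j)$ the \emph{reduction} of $(h_1,\dots,h_j)$ in the chart. The functions $t$ and $(h_i+b_i)/t^{e_i}$ generate $\gf_q(t,h_1,\dots,h_j)$, and they send $\tau$ to $(0,\Phi(\tau))$. Therefore (N2) gives the following.
\begin{enumerate}[(N1)]\setcounter{enumi}{2}
\item All points $\tau$ as above that are isolated in one fibre of $\Phi$ contribute to the same $\nu(R)$. The ring $R$ depends only on the $b_i$, the $e_i$ and the value $\Phi(\tau)$.
\end{enumerate}

\begin{Lemma}\label{three}
The order of a rational zero or pole of an exceptional function is not divisible by $3$.
\end{Lemma}

\begin{proof}
If $\varphi$ has order $e\neq0$ at $P$, its reduction in the chart $z=tT$ is $cT^e$. If $3\mid e$, then $T=1$ and $T=\zeta$ lie in one fibre. This contradicts (N3) and Lemma \ref{count}.
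\end{proof}

\subsection{APN functions and the proof sketch of Theorem \ref{theorem}}

A function $F:\gf_q\to\gf_q$ is APN if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\ne0$. Equivalently, no four distinct points of its graph have sum zero in $\gf_q^2$.

From now on we assume that $F$ and $G$ contradict Theorem \ref{theorem}. The curve $\Gamma:G=0$ then has at least $9q/10$ rational points. So it is absolutely irreducible, since otherwise B\'ezout's theorem would leave it at most $d^2$ of them. Let $C$ be its nonsingular projective model, and let $x,y\in\gf_q(C)$ be the coordinate functions. Both are nonconstant because $F$ is a permutation.

For $\varphi\in\gf_q(C)$, let $\varphi_1,\varphi_2$ be its two copies on $C\times C$. Put
$$\Delta\varphi=\varphi_1+\varphi_2,\qquad L=\gf_q(C\times C),\qquad K=\gf_q(\Delta x,\Delta y).$$

{\bfseries The proof sketch of Theorem \ref{theorem}.}
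\begin{enumerate}[Step 1).]
\item Count points to show that $x$ and $y$ are exceptional and that $L/K$ is $2$-exceptional. See Proposition \ref{step1}.
\item Show that $x$ and $y$ have the same rational pole $P$. This excludes the curves that resemble $XY=1$. See Proposition \ref{step2}.
\item Find $w=y^{2^j}+A(x)$, with $A$ additive, whose pole order at $P$ has a larger odd part than that of $x$. See Proposition \ref{step3}.
\item Compare $\Delta x$ and $\Delta w$ on pairs of points that approach $P$ and, at a rate $\omega$, each other. At the rate where $\Delta x$ first becomes bounded, $\Delta w$ is still unbounded. See Proposition \ref{step4}.
\item Deduce that $\Delta x$ becomes bounded strictly before $\Delta y$ does. Exchanging $x$ and $y$ gives a contradiction.
\end{enumerate}
The parity of $n$ enters through $\zeta$ in Steps 2) and 3). These steps are local versions of the familiar observation that a power permutation is additive on $\gf_4$.

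\section{The detailed proof of Theorem \ref{theorem}}\label{proof}

\subsection{The proof of Step 1).}

\begin{Lemma}\label{goodpoint}
Let $j\le4$, and let $V\subset\Gamma^j$ be an absolutely irreducible variety over $\gf_q$ of degree at most $d^4$. Suppose that the projections $p_1,\dots,p_j:V\to\Gamma$ are nonconstant and pairwise distinct. Then $V$ contains a $j$-tuple of distinct points of the graph of $F$.
\end{Lemma}

\begin{proof}
Let $E$ be the set of rational points of $\Gamma$ outside the graph. Lemma \ref{LW} gives $\#\Gamma(\gf_q)\le q+d^2\sqrt q$, so $\#E\le q/(10d^4)+d^2\sqrt q$. With $r=\dim V$, the same lemma gives
$$\#V(\gf_q)\ge\left(1-\tfrac1{20}-\tfrac1{80}\right)q^r.$$
Each condition $p_i=e$ with $e\in E$, and each condition $p_i=p_{i'}$, confines a point to a hyperplane that does not contain $V$. Together these conditions exclude at most
$$(4\,\#E+6)\,d^4q^{r-1}\le\left(\tfrac25+\tfrac15+\tfrac3{200}\right)q^r$$
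points. So some point remains.
\end{proof}

\begin{Prop}\label{step1}
\begin{enumerate}[(1)]
\item The functions $x$ and $y$ are exceptional.
\item The extension $L/K$ is finite and $2$-exceptional.
\item Let $p_0$ be a point of the graph of $F$. Then $\{p_1+p_2+p_3=p_0\}\subset\Gamma^3$ contains no absolutely irreducible curve over $\gf_q$ on which $p_1,p_2,p_3$ are all nonconstant.
\end{enumerate}
\end{Prop}

\begin{proof}
Each set considered below is cut out by linear equations and at most four equations of degree $d$. By B\'ezout's theorem its components have degree at most $d^4$.

(1) If $x$ is not exceptional, (E1) gives a component of the curve $\{x_1=x_2\}\subset\Gamma^2$ to which Lemma \ref{goodpoint} applies. We obtain two points of the graph with the same first coordinate, which is absurd. The argument for $y$ is the same, since $F$ is injective.

(2) Let $V=\{p_1+p_2+p_3+p_4=0\}\subset\Gamma^4$. If $\dim V=3$, then $V\cong\Gamma^3$, and Lemma \ref{goodpoint} contradicts the APN property. Hence $\dim V\le2$. So the addition map on $\Gamma^2$ is generically finite, that is, $L/K$ is finite.

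Suppose that a Frobenius element fixes $\iota$ and $\iota'$. They send the generic point of $\Gamma^2$ to pairs $(p_1,p_2)$ and $(p_3,p_4)$ with the same sum. By (E1), the locus of $(p_1,p_2,p_3,p_4)$ is an absolutely irreducible surface, and hence a component of $V$. By Lemma \ref{goodpoint} and the APN property, two of the $p_i$ coincide. Since $p_1\ne p_2$ and $p_3\neq p_4$, we get $\{p_3,p_4\}=\{p_1,p_2\}$. This leaves two choices for $\iota'$.

(3) By (2), the set in question has dimension at most one, so such a curve would be a component. Its projections are pairwise distinct, for if two were equal the third would be $p_0$. Lemma \ref{goodpoint} gives three distinct points of the graph with sum $p_0$. None of them equals $p_0$, so $F$ is not APN.
\end{proof}

By Lemma \ref{Cohen}, $x$ has a unique rational pole. We call it $P$ and fix a uniformizer $z$ at $P$.

\subsection{The proof of Step 2).}

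\begin{Prop}\label{step2}
The function $y$ has a pole at $P$.
\end{Prop}

\begin{proof}
Suppose that $y(P)\in\gf_q$. Since $F$ is surjective, its graph has a point with second coordinate $y(P)$. Translate the graph and $\Gamma$ so that this point is the origin. Then
$$x=\kappa z^{-u}+\cdots,\qquad y=\kappa'z^{v}+\cdots$$
with $u,v>0$, and $3\nmid uv$ by Lemma \ref{three}. Let $g=\gcd(u,v)=jv-iu$ with integers $i,j$, and put
$$\pi=(\Delta x)^i(\Delta y)^j,\qquad \eta=(\Delta x)^{v/g}(\Delta y)^{u/g},\qquad \eta_0=\kappa^{v/g}\kappa'^{\,u/g}.$$
The matrix of exponents is invertible over $\mathbb Z$, so $K=\gf_q(\pi,\eta)$. Let $R$ be the local ring of the $(\pi,\eta)$-plane at $(0,\eta_0)$.

Blow up $(P,P)$ on $C\times C$, and use the coordinates $z_1$ and $\rho=z_2/z_1$. Let $O_+$ and $O_-$ be the local rings at $(z_1,\rho)=(0,\zeta^{\pm1})$. In these rings $\pi$ is $z_1^g$ times a unit, and $\eta$ is a unit with
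$$\eta|_{z_1=0}=\eta_0\,(1+\rho^{-u})^{v/g}(1+\rho^{v})^{u/g}.$$
This function is nonconstant. It equals $\eta_0$ at $\rho=\zeta^{\pm1}$, because $1+\zeta^e=\zeta^{2e}$ whenever $3\nmid e$. By (N2) and Lemma \ref{count} we have $\nu(R)=2$, and the two maximal ideals are those of $O_+$ and $O_-$.

Let $R''$ be the localization of $\gf_q[\Delta x,\Delta y]$ at the prime $G(\Delta x,\Delta y)$. Its residue field is $\gf_q(C)$, and $\Delta x,\Delta y$ have residues $x,y$. Let $R'\subset R''$ be the preimage of the local ring of $C$ at $P$. This is a valuation ring of $K$ with residue field $\gf_q$. It dominates $R$, because $x^iy^j$ vanishes at $P$ and $x^{v/g}y^{u/g}$ has the value $\eta_0$ there.

Lemma \ref{count} now gives $\nu(R')=2$. By (N1), $R'$ extends to a valuation ring $O'$ of $L$ with residue field $\gf_q$. The centre of $O'$ on the integral closure of $R$ has residue field $\gf_q$, so $O'$ dominates $O_+$ or $O_-$.

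Let $O''\supset O'$ be the valuation ring above $R''$, and let $M$ be its residue field. Then $M$ is finite over $\gf_q(C)$, and $O'$ induces a place $Q$ of $M$ of degree one. So $\gf_q$ is algebraically closed in $M$. Since $\pi$ is a unit of $R''$, the elements $z_1$ and $z_2$ have nonzero residues in $M$, and these residues vanish at $Q$. Hence $(x_1,y_1)$ and $(x_2,y_2)$ reduce to points $p_1,p_2\in\Gamma(M)$ whose first coordinates have poles at $Q$. Their sum is the generic point $p_3=(x,y)$ of $\Gamma$. The locus of $(p_1,p_2,p_3)$ contradicts Proposition \ref{step1}(3) with $p_0=0$.
\end{proof}

\subsection{The proof of Step 3).}

Let $u$ be the pole order of $x$ at $P$, and let $u_0$ be its odd part.

\begin{Lemma}\label{normalize}
There are $j\ge0$ and an additive polynomial $A$ such that $w=y^{2^j}+A(x)$ has a pole at $P$ whose order has odd part different from $u_0$.
\end{Lemma}

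\begin{proof}
Start with the pair $(x,y)$. Suppose that both members have poles at $P$ whose orders have the same odd part. Then we can lower the larger order by adding a multiple of a $2^i$-th power of the other member. After finitely many steps we reach a pair $(\tilde x,\tilde y)$ where this is no longer the case. It is the image of $(x,y)$ under an additive automorphism of the plane, so $K=\gf_q(\Delta\tilde x,\Delta\tilde y)$. In particular $\tilde x$ and $\tilde y$ are nonconstant. At least one of them, say $\tilde x$, still has a pole at $P$.

We claim that $\tilde y$ has a pole at $P$ too. Suppose not, and let $r$ be a large prime. By (E2) and Lemma \ref{Cohen}, $P$ is the only pole of $x$ and of $y$ in $C(\gf_{q^r})$. So $\tilde x$ and $\tilde y$ are regular on $C(\gf_{q^r})\setminus\{P\}$. Suppose that $\tilde y(Q)=\tilde y(Q')$ for two points $Q\ne Q'$ of this set. Then $(P,Q)$, $(Q,P)$ and $(P,Q')$ are isolated points of one fibre of $(1/\Delta\tilde x,\Delta\tilde y)$, contrary to (N2) and Lemma \ref{count}. By Lemma \ref{Cohen}, $\tilde y$ is therefore exceptional and has a rational pole. But it has none, and the claim follows.

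Thus the pole orders of $\tilde x$ and $\tilde y$ have different odd parts. For nonzero additive polynomials $A$ and $B$, the pole orders of $A(\tilde x)$ and $B(\tilde y)$ are then different, and their sum has the larger one. Write
$$x=A_1(\tilde x)+B_1(\tilde y),\qquad y=A_2(\tilde x)+B_2(\tilde y)$$
for the inverse automorphism. After exchanging $\tilde x$ and $\tilde y$ if necessary, we may assume that $u$ is the pole order of $A_1(\tilde x)$.

Division with remainder of additive polynomials gives $A_2^{2^j}=A\circ A_1+A_3$ with $\deg A_3<\deg A_1$. Then
$$w=y^{2^j}+A(x)=A_3(\tilde x)+B_3(\tilde y),\qquad B_3=B_2^{2^j}+A\circ B_1.$$
Consider the map $(X,Y)\mapsto(A_1(X)+B_1(Y),\,A_3(X)+B_3(Y))$ of the plane. It is an automorphism followed by $(X,Y)\mapsto(X,Y^{2^j}+A(X))$, so it has degree $2^j$. The degrees of $A_1,B_1,A_3$ are bounded independently of $j$. By B\'ezout's theorem, $\deg B_3$ tends to infinity with $j$. For large $j$, the pole order of $w$ is therefore that of $B_3(\tilde y)$.
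\end{proof}

Fix such a function $w$, with pole order $v$ at $P$, and let $v_0$ be the odd part of $v$. Since
\begin{equation}\label{Deltaw}
\Delta w=(\Delta y)^{2^j}+A(\Delta x),
\end{equation}
the field $K$ is purely inseparable over $K_w=\gf_q(\Delta x,\Delta w)$. By (E2), $L/K_w$ is $2$-exceptional. Write $u=2^eu_0$ and $v=2^fv_0$.

\begin{Prop}\label{step3}
We have $v_0>u_0$.
\end{Prop}

\begin{proof}
Consider the valuation of $L$ given by the order of vanishing at $(P,P)$. Its residue field is $\gf_q(\rho)$, where now $\rho=z_1/z_2$. Let $g=\gcd(u,v)$. Up to a constant factor, $(\Delta w)^{u/g}/(\Delta x)^{v/g}$ has residue
$$\eta(\rho)=\frac{(1+\rho^v)^{u/g}}{(1+\rho^u)^{v/g}}.$$
The order of $\eta$ at $\rho=1$ is $2^{e+f}(u_0-v_0)/g\ne0$, so $\eta$ is nonconstant. Hence the valuation restricts to a monomial valuation in $\Delta x$ and $\Delta w$ on $K_w$, with residue field $\gf_q(\eta)$.

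Compose these two valuations with the rational places of $\gf_q(\rho)$ and $\gf_q(\eta)$. By (N1) and Lemma \ref{count}, $\eta$ takes no value more than twice on $\PP^1(\gf_q)$.

Lemma \ref{three} gives $3\nmid u$. If also $3\nmid v$, then $\eta$ equals $1$ at the four points $0,\infty,\zeta,\zeta^2$. Therefore $3\mid v$, and $\eta$ vanishes at $\zeta$ and $\zeta^2$. It cannot vanish at $1$ as well, so $u_0<v_0$.
\end{proof}

\subsection{The proof of Step 4).}

Expand the elements of $L$ at $(P,P)$ in $Z=z_1$ and $S=z_1+z_2$. For real $\omega>1$, give $Z$ weight $1$ and $S$ weight $\omega$. Let $\val_\omega$ be the valuation of $L$ that assigns to a power series its least weight. The terms of least weight make up the \emph{initial form}.

\begin{Lemma}\label{Taylor}
Let $\varphi\in\gf_q(C)$ have a pole of order $2^cs$ at $P$, with $s$ odd.
\begin{enumerate}[(1)]
\item The initial form of $\Delta\varphi$ is an additive polynomial in $S$ whose coefficients are monomials in $Z^{\pm1}$.
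\item The function $\omega\mapsto\val_\omega(\Delta\varphi)$ is continuous, strictly increasing and piecewise linear. It has finitely many breakpoints, all of them rational numbers. Near $\omega=1$ it equals $2^c(\omega-1-s)$.
\end{enumerate}
In particular, this function has a unique zero $\omega_\varphi>1$.
\end{Lemma}

\begin{proof}
We have $\Delta\varphi=\sum_{i\ge1}\varphi^{[i]}(Z)S^i$, where $\varphi^{[i]}$ is the $i$-th Hasse derivative. That derivative lowers the order by at most $i$. If $i$ is not a power of two and $2^l$ occurs in its binary expansion, then $\varphi^{[i]}=(\varphi^{[2^l]})^{[i-2^l]}$. So the weight of the $i$-th term exceeds that of the $2^l$-th term by at least $(i-2^l)(\omega-1)>0$.

The $i$-th term has weight at least $-2^cs+i(\omega-1)$. Since $(1+X)^{-2^cs}=1+X^{2^c}+\cdots$, this bound is attained for $i=2^c$ and is exceeded by at least $1$ for $i<2^c$. Hence $\val_\omega(\Delta\varphi)$ is the minimum of $\ord\varphi^{[i]}+i\omega$ over $i=1,2,4,\dots,2^c$. Near $\omega=1$ the minimum is attained at $i=2^c$. Both statements follow.
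\end{proof}

Put $\alpha(\omega)=\val_\omega(\Delta x)$ and $\beta(\omega)=\val_\omega(\Delta w)$.

\begin{Lemma}\label{edge}
Let $\omega=\ell/m>1$ be a fraction in lowest terms with $\alpha(\omega)<0$ and $\beta(\omega)<0$. Let $X(Z,S)$ and $W(Z,S)$ be the initial forms of $\Delta x$ and $\Delta w$. Let $a,b$ be the coprime positive integers with $a\beta(\omega)=b\alpha(\omega)$. Then $W^a/X^b$ has weight zero, so it equals $\eta(\xi)$ for a rational function $\eta$ of $\xi=S^m/Z^\ell$. If $\eta$ is nonconstant, it has a pole at $\xi=0$ or at $\xi=\infty$.
\end{Lemma}

\begin{proof}
See the appendix.
\end{proof}

\begin{Prop}\label{step4}
We have $\beta(\omega_x)<0$.
\end{Prop}

\begin{proof}
We have $\alpha<0$ on $(1,\omega_x)$. We show that $h=\beta/\alpha$ is positive and strictly increasing there. The breakpoints of $\alpha$ and $\beta$ cut the interval into finitely many pieces. On each piece $h$ is a ratio of linear functions, so it is constant or strictly monotone. On the first piece,
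$$h(\omega)=2^{f-e}\,\frac{1+v_0-\omega}{1+u_0-\omega}.$$
This is positive and strictly increasing by Proposition \ref{step3}.

Suppose that the claim holds up to a breakpoint $\omega$. Then $\beta(\omega)<0$, and we use the notation of Lemma \ref{edge}. For $\omega'$ slightly below $\omega$, the initial forms of $\Delta x$ and $\Delta w$ are the terms of $X$ and $W$ of highest degree in $S$. For $\omega'$ slightly above $\omega$, they are the terms of lowest degree. Since $\xi$ has $\omega'$-weight $m(\omega'-\omega)$, we get
$$a\,\alpha(\omega')\bigl(h(\omega')-h(\omega)\bigr)=a\beta(\omega')-b\alpha(\omega')=
\begin{cases}
m(\omega-\omega')\ord_\infty\eta, & \omega'<\omega,\\
m(\omega'-\omega)\ord_0\eta, & \omega'>\omega.
\end{cases}$$
The left side is positive for $\omega'<\omega$, so $\eta$ has a zero at $\infty$. By Lemma \ref{edge} it has a pole at $0$. The left side is therefore negative for $\omega'>\omega$, and $h$ is strictly increasing on the next piece.

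By induction the claim holds on all of $(1,\omega_x)$. Hence $\beta(\omega_x)\le0$. If $\beta(\omega_x)=0$, then $\alpha$ and $\beta$ are proportional on the last piece. Then $h$ is constant there, a contradiction.
\end{proof}

\subsection{The proof of Step 5).}

At $\omega=\omega_x$ we have $\val_\omega(\Delta x)=0$, so $\val_\omega(A(\Delta x))\ge0$. By \eqref{Deltaw} and Proposition \ref{step4}, $\val_{\omega_x}(\Delta y)<0$. Lemma \ref{Taylor} then gives
$$\omega_x<\omega_y.$$
Steps 3) and 4) used only three facts: $x$ and $y$ are exceptional, both have a pole at $P$, and $L/K$ is $2$-exceptional. These facts are symmetric in $x$ and $y$. Exchanging the two functions and keeping the uniformizer $z$, we obtain $\omega_y<\omega_x$. This contradiction proves Theorem \ref{theorem}. \qed

\section{Conclusion}\label{conclusion}

We have shown that the graph of an APN permutation in even dimension cannot lie almost entirely on an irreducible curve of small degree. The proof never factors the surface attached to the function. It only counts rational points above valuations, and so it is not affected by even degrees or by wild ramification. We did not optimize the constants, which enter only in Step 1).

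Problem \ref{Prob1} remains open, and two algebraic classes are natural next cases. The first consists of functions whose graph is spread over several curves, such as cyclotomic mappings and functions with trace terms. The second consists of functions of small degree in two variables over $\gf_{2^{n/2}}$, which include the quadrinomials of \cite{LLHQ}. Our argument does not cover either class.

\begin{thebibliography}{99}
\bibitem{AJD} C. Agrinsoni, H. Janwa and M. Delgado, Resolution of the exceptional APN conjecture in the Gold degree case, \emph{Des. Codes Cryptogr.}, 2025.
\bibitem{AMR} Y. Aubry, G. McGuire and F. Rodier, A few more functions that are not APN infinitely often, \emph{Contemp. Math.} 518, 2010.
\bibitem{BFG} D. Bartoli, G. Fatabbi and F. Ghiandoni, On the exceptionality of rational APN functions, \emph{Des. Codes Cryptogr.} 91, 2023.
\bibitem{BLLPR} C. Beierle, P. Langevin, G. Leander, A. Polujan and S. Rasoolzadeh, Millions of inequivalent quadratic APN functions in eight variables, arXiv:2508.04644.
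\bibitem{Bel} E. Bellini, Quadratic APN functions of $\gf_2^{10}$ with a self-equivalence of prime order, arXiv:2611.18358.
\bibitem{BCCL} T. Berger, A. Canteaut, P. Charpin and Y. Laigle-Chapuy, On almost perfect nonlinear functions over $\gf_2^n$, \emph{IEEE Trans. Inf. Theory} 52, 2006.
\bibitem{BS} E. Biham and A. Shamir, Differential cryptanalysis of DES-like cryptosystems, \emph{J. Cryptology} 4, 1991.
\bibitem{Bou} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.
\bibitem{BDMW} K. Browning, J. Dillon, M. McQuistan and A. Wolfe, An APN permutation in dimension six, \emph{Contemp. Math.} 518, 2010.
\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12, 2006.
\bibitem{CPT} A. Canteaut, L. Perrin and S. Tian, If a generalised butterfly is APN then it operates on 6 bits, \emph{Cryptogr. Commun.} 11, 2019.
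\bibitem{CCZ} C. Carlet, P. Charpin and V. Zinoviev, Codes, bent functions and permutations suitable for DES-like cryptosystems, \emph{Des. Codes Cryptogr.} 15, 1998.
\bibitem{Cau} F. Caullery, A new large class of functions not APN infinitely often, arXiv:1309.7776.
\bibitem{CL} B. Chase and P. Lison\v{e}k, Kim-type APN functions are affine equivalent to Gold functions, arXiv:2009.05937.
\bibitem{Cohen} S. D. Cohen, The distribution of polynomials over finite fields, \emph{Acta Arith.} 17, 1970.
\bibitem{Gol} F. G\"olo\u{g}lu, Classification of $(q,q)$-biprojective APN functions, arXiv:2206.00958.
\bibitem{GL} F. G\"olo\u{g}lu and P. Langevin, Almost perfect nonlinear families which are not equivalent to permutations, \emph{Finite Fields Appl.} 67, 2020.
\bibitem{GTZ} R. Guralnick, T. Tucker and M. Zieve, Exceptional covers and bijections on rational points, arXiv:math/0511276.
\bibitem{HM} F. Hernando and G. McGuire, Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions, \emph{J. Algebra} 343, 2011.
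\bibitem{Hou} X.-D. Hou, Affinity of permutations of $\gf_2^n$, \emph{Discrete Appl. Math.} 154, 2006.
\bibitem{LR} G. Leander and F. Rodier, Bounds on the degree of APN polynomials: the case of $x^{-1}+g(x)$, arXiv:0901.4322.
\bibitem{LLHQ} K. Li, C. Li, T. Helleseth and L. Qu, A complete characterization of the APN property of a class of quadrinomials, \emph{IEEE Trans. Inf. Theory} 67, 2021.
\bibitem{Nyberg} K. Nyberg, Differentially uniform mappings for cryptography, \emph{EUROCRYPT '93}, LNCS 765, 1994.
\bibitem{Rod} F. Rodier, Borne sur le degr\'e des polyn\^omes presque parfaitement non-lin\'eaires, arXiv:math/0605232.
\end{thebibliography}

\section{Appendix}

\subsection{Proof of Lemma \ref{edge}}

Write $\alpha=\alpha(\omega)$, $\beta=\beta(\omega)$ and $\Phi=(X,W)$. The initial forms are homogeneous:
\begin{equation}\label{homog}
\Phi(\lambda^mZ,\lambda^\ell S)=\bigl(\lambda^{m\alpha}X(Z,S),\ \lambda^{m\beta}W(Z,S)\bigr).
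\end{equation}
By \emph{orbits} we mean the orbits of the action $(Z,S)\mapsto(\lambda^mZ,\lambda^\ell S)$. The nonconstant function $\eta(\xi)$ is constant on orbits, whereas $X$ is nonconstant on every orbit where it is nonzero. So $X$ and $W$ are algebraically independent. We divide the proof into three parts.

\medskip
{\bfseries (i) For $Z\in\gf_q^*$, the map $S\mapsto X(Z,S)$ is injective on $\gf_q$.}
By Lemma \ref{Taylor}, $X(Z,T)$ is a nonzero additive polynomial in $T$. It is the reduction of $x$ in the chart $z=Zt^m+Tt^\ell$, where $b_1(t)$ is a truncation of the Laurent series $x(Zt^m)$. Since $x$ is exceptional, the claim follows from (N3) and Lemma \ref{count}. In particular, $X$ has no zero on $(\gf_q^*)^2$.

\medskip
{\bfseries (ii) The map $\Phi$ is injective on $(\gf_q^*)^2$.}
For $Z\in\gf_q^*$, let $H_Z$ be the image of the homomorphism $T\mapsto\Phi(Z,T)$ over the algebraic closure. It is a connected one-dimensional subgroup of the plane, defined over $\gf_q$. Such a group is isomorphic to the additive group over $\gf_q$, so it has $q$ rational points. By (i), these are exactly the points $\Phi(Z,S)$ with $S\in\gf_q$.

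Suppose that $\Phi(Z,S)=\Phi(Z',S')$ for two distinct points of $(\gf_q^*)^2$. Then $Z\ne Z'$ by (i). There are two cases.

{\bfseries Case 1: $H_Z\ne H_{Z'}$.} In the chart
$$z_1=Zt^m+T_1t^\ell,\qquad z_2=Z't^m+T_2t^\ell,$$
the pair $(\Delta x,\Delta w)$ has reduction $\Phi(Z,T_1)+\Phi(Z',T_2)$. Here $b_1$ and $b_2$ are truncations of $x(Zt^m)+x(Z't^m)$ and $w(Zt^m)+w(Z't^m)$. The reduction is a homomorphism with finite kernel, and this kernel contains $(0,0)$ and $(S,S')$.

Exchanging $z_1$ and $z_2$ gives two more points above the same ring $R$. They differ from the first two, because $z_1/t^m$ now has the value $Z'$ instead of $Z$. By (N3) we get $\nu(R)\ge4$, contrary to Lemma \ref{count}.

{\bfseries Case 2: $H_Z=H_{Z'}$.} Let $\mu=Z'/Z$, and choose $\lambda$ in the algebraic closure with $\lambda^m=\mu$. By \eqref{homog}, the matrix $\mathrm{diag}(\lambda^{m\alpha},\lambda^{m\beta})$ maps $H_Z$ to $H_{\mu Z}$ and $H_{\mu Z}$ to $H_{\mu^2Z}$. Hence $H_Z=H_{\mu Z}=H_{\mu^2Z}$. Since $\mu\ne1$ has odd order, the elements $Z,\mu Z,\mu^2Z$ are distinct. So the fibre of $\Phi$ through $(Z,S)$ contains three rational points.

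This fibre is finite. Indeed, $X$ is a nonzero constant on it, so a curve in the fibre cannot be an orbit. The orbits through such a curve would be dense in the plane, and by \eqref{homog} the image of $\Phi$ would have dimension one. This contradicts the algebraic independence of $X$ and $W$.

Finally, $\Phi(T_1,T_2)$ is the reduction of $(\Delta x,\Delta w)$ in the chart
$$z_1=T_1t^m,\qquad z_2=T_1t^m+T_2t^\ell.$$
By (N3) we get $\nu(R)\ge3$, again contrary to Lemma \ref{count}.

\medskip
{\bfseries (iii) The function $\eta$ permutes $\PP^1(\gf_q)$.}
Since $\gcd(\ell,m)=1$, the group $\gf_q^*$ acts freely on $(\gf_q^*)^2$, and $\xi$ identifies the set of its orbits with $\gf_q^*$. Write $(m\alpha,m\beta)=-g(a,b)$ with a positive integer $g$. If $\lambda\in\gf_q^*$ satisfies $\lambda^g=1$, then \eqref{homog} and (ii) give $\lambda=1$. So $\lambda\mapsto\lambda^{-g}$ permutes $\gf_q^*$.

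Suppose that $W^a/X^b$ takes the same nonzero value at two points of $(\gf_q^*)^2$. As $\gcd(a,b)=1$, their images under $\Phi$ differ by a factor $(\mu^a,\mu^b)$ with $\mu\in\gf_q^*$. Write $\mu=\lambda^{-g}$. By \eqref{homog} and (ii), the two points lie in one orbit.

Thus $\eta$ is injective on $\gf_q^*$ outside its zeros. By (E2), the same argument works over $\gf_{q^r}$ for all large primes $r$. By Lemma \ref{Cohen}, $\eta$ permutes $\PP^1(\gf_q)$.

\medskip
In particular $\eta$ has a rational pole. By (i) it has no pole in $\gf_q^*$, so this pole is $0$ or $\infty$. \qed

\end{document}
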